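\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of existence and compactness\\ for Gross--Pitaevskii domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alama, Bronsard, Contreras and Pelinovsky showed that the energy of a coupled Gross--Pitaevskii system attains its minimum among maps joining two pure states, that minimizers have constant phases, and that minimizing sequences are compact up to translation. We give a short, self-contained proof under the same hypotheses. After a translation, the potential of any near-minimizer dominates, at every point, the squared distance of its moduli from a fixed step function. The energy is then a squared Hilbert norm plus a nonnegative remainder, and one application of Fatou's lemma gives both existence and strong convergence. A Wronskian shows that the phases are constant.
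\end{abstract}

\section{Introduction}

When two Bose--Einstein condensates repel each other strongly enough, they occupy separate regions, and the layer between them is called a domain wall. In the basic one-dimensional model, its profile solves the stationary Gross--Pitaevskii system
\begin{equation}\label{GP}
\psi_1''=(|\psi_1|^2+\gamma|\psi_2|^2-1)\psi_1,\qquad
\psi_2''=(\gamma|\psi_1|^2+|\psi_2|^2-1)\psi_2,
\end{equation}
with $\gamma>1$. Alama, Bronsard, Contreras and Pelinovsky \cite{ABCP} constructed such profiles by minimizing the energy
$$
E(\Psi)=\frac12\int_\RR\bigl(|\Psi'|^2+W(\Psi)\bigr)\,dx,\qquad \Psi=(\psi_1,\psi_2):\RR\to\CC^2 .
$$
They also proved the compactness of minimizing sequences, on which their orbital stability theorem rests. Our aim is to simplify the proof of this result.

System \eqref{GP} corresponds to $W=\frac12(|\psi_1|^2+|\psi_2|^2-1)^2+(\gamma-1)|\psi_1|^2|\psi_2|^2$. As in \cite{ABCP}, we allow any potential with the following properties, where $\RR^2_+=[0,\infty)^2$.
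\begin{enumerate}
\item[(W1)] $W(\Psi)=F(|\psi_1|^2,|\psi_2|^2)$ for some $F\in C^3(\RR^2;\RR)$.
\item[(W2)] $W\ge0$, and its zeros in $\RR^2_+$ are exactly $\ba=(a,0)$ and $\bb=(0,b)$, where $a,b>0$.
\item[(W3)] The Hessian of $W|_{\RR^2}$ is positive definite at $\ba$ and at $\bb$.
\item[(W4)] For some $R_0,c_0>0$, we have $\nabla W(p)\cdot p\ge c_0|p|^2$ whenever $p\in\RR^2_+$ and $|p|\ge R_0$.
\end{enumerate}

Throughout, $U=(u_1,u_2)=(|\psi_1|,|\psi_2|)$ denotes the vector of moduli of $\Psi$, and $U_n$ that of $\Psi_n$. The admissible class is
$$
Y=\bigl\{\Psi\in H^1_{loc}(\RR;\CC^2):\ U(-\infty)=\bb,\ U(+\infty)=\ba\bigr\},
$$
and $X\subset Y$ consists of the $\RR^2$-valued maps that tend to $\bb$ at $-\infty$ and to $\ba$ at $+\infty$. For $A>0$, convergence is measured by
$$
\rho_A(\Psi,\Phi)=\sum_{j=1,2}\Bigl[\|\psi_j'-\varphi_j'\|_{L^2(\RR)}+\bigl\||\psi_j|-|\varphi_j|\bigr\|_{L^2(\RR)}+\|\psi_j-\varphi_j\|_{L^\infty(-A,A)}\Bigr].
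$$

\begin{theorem}[{\cite[Theorem 1.1]{ABCP}}]\label{main}
Let $W$ satisfy (W1)--(W4), and put $m=\inf_Y E$.
\begin{enumerate}
\item[(a)] The infimum is attained in $Y$.
\item[(b)] If $\Psi_n\in Y$ and $E(\Psi_n)\to m$, then there are $\tau_n\in\RR$ and a minimizer $\Psi\in Y$ such that, along one subsequence, $\rho_A(\Psi_n(\cdot+\tau_n),\Psi)\to0$ for every $A>0$.
\item[(c)] Each minimizer equals $(e^{i\beta_1}u_1,e^{i\beta_2}u_2)$ with constants $\beta_1,\beta_2\in\RR$ and a nonnegative $(u_1,u_2)\in X$.
\end{enumerate}
\end{theorem}

For real-valued maps, the existence of a connection between two wells goes back to Rabinowitz \cite{Rab} and Sternberg \cite{Stern}. Later proofs impose constraints and then remove them \cite{AF,Sourdis}, reparametrize a geodesic of a degenerate metric \cite{MS,ZS}, or count the transitions of a minimizing sequence and select a cluster of them \cite{Smy}. Several of these allow degenerate wells, which we do not. Their existence arguments do not give the strong convergence in (b). That is treated separately, for real-valued maps, in \cite{Sch,Smy}; see also \cite{ABG} and the survey \cite{AM}. The proof in \cite{ABCP} shows that finite-energy maps approach the wells, and identifies the end states of a weak limit by means of a lower bound from \cite{ABG}. It then proves in turn uniform convergence, convergence of the potential energy, convergence of the derivatives, and convergence in $L^2$.

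We replace all of these steps by one pointwise inequality, Lemma~\ref{key}. The tools used to prove it are classical. Normalizing by an exit time from a ball, and cutting a path near a well to insert a segment, are standard in the direct method for connecting orbits; see \cite{Rab,ABG,AM,Sourdis}. Inequality \eqref{square} is a form of Modica's trick \cite{Mod}, and it is well known that finite-energy connections lie in an affine $H^1$ space (see, e.g., \cite{Smy}). The simplification comes from making the cut before passing to the limit, and from using its outcome to split the energy as in \eqref{split}. We have not found this arrangement in the literature. It needs no uniform $L^\infty$ bound on the line, no tail estimates, and no discussion of the possible end states of the limit.

Section 2 contains the whole proof of Theorem~\ref{main}. Section 3, which is not needed for that proof, derives symmetry and exponential decay.

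\section{Existence of heteroclinics}

Write $e(\Psi)=\frac12(|\Psi'|^2+W(\Psi))$ for the energy density. If $\Psi\in Y$, then $U\in X$, $|U'|\le|\Psi'|$ a.e., and $W(U)=W(\Psi)$. Hence
\begin{equation}\label{modulus}
m\le E(U)\le E(\Psi).
\end{equation}
For $p\in\RR^2_+$, let
$$
\omega(p)=\frac12\int_0^1\bigl(|\ba-p|^2+W(p+t(\ba-p))\bigr)\,dt
$$
be the energy of the segment from $p$ to $\ba$, traversed in unit time. The function $\omega$ is continuous, $\omega(\ba)=0$, and $m\le\omega(\bb)<\infty$.

We first observe that, away from one well, $W$ controls the squared distance to the other.

\begin{lemma}\label{wells}
For each $\delta>0$ there is $\kappa_\delta\in(0,1]$ such that, for $p\in\RR^2_+$,
$$
W(p)\ge\kappa_\delta|p-\ba|^2\ \text{ if }|p-\bb|\ge\delta,\qquad
W(p)\ge\kappa_\delta|p-\bb|^2\ \text{ if }|p-\ba|\ge\delta .
$$
\end{lemma}

\begin{proof}
Integrating (W4) along rays gives $W(p)\ge\frac{c_0}2(|p|^2-R_0^2)$ for $|p|\ge R_0$. Thus $W(p)/|p-\ba|^2$ has a positive lower bound for large $|p|$. It has one near $\ba$ by (W3), and one on the remaining compact part of $\{p\in\RR^2_+:|p-\bb|\ge\delta\}$ by (W2). The second inequality is proved in the same way.
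\end{proof}

Let $S$ be the step function equal to $\bb$ on $(-\infty,0)$ and to $\ba$ on $[0,\infty)$.

\begin{lemma}\label{key}
There are $\eta,\kappa>0$ such that every $\Psi\in Y$ with $E(\Psi)\le m+\eta$ satisfies, after a translation,
\begin{equation}\label{pointwise}
W(\Psi(x))\ge\kappa\,|U(x)-S(x)|^2\qquad\text{for all }x\in\RR.
\end{equation}
\end{lemma}

\begin{proof}
Put $r=\frac12|\ba-\bb|$ and $\eta=\frac14\kappa_rr^2$. Choose $\delta>0$ so that $\omega(p)<\eta$ when $|p-\ba|<\delta$, and let $\kappa=\min\{\kappa_r,\kappa_\delta\}$.

Translate $\Psi$ so that $0$ is the last point at which $|U-\bb|=r$. Then $|U-\bb|\ge r$ on $[0,\infty)$, and Lemma~\ref{wells} gives \eqref{pointwise} there. It also gives
\begin{equation}\label{square}
2e(U)\ge\kappa_r\bigl(|U'|^2+|U-\ba|^2\bigr)\ge-\kappa_r\frac{d}{dx}|U-\ba|^2\qquad\text{a.e. on }[0,\infty).
\end{equation}
Since $|U(0)-\ba|\ge r$ and $U(+\infty)=\ba$, it follows that $\int_0^\infty e(U)\,dx\ge2\eta$.

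Now let $y\le0$. Follow $U$ up to $y$, move along the segment to $\ba$ in unit time, and stay at $\ba$ afterwards. The resulting map belongs to $Y$, so
\begin{equation}\label{cut}
m\le E(U)-\int_y^\infty e(U)\,dx+\omega(U(y))\le (m+\eta)-2\eta+\omega(U(y)).
\end{equation}
Thus $\omega(U(y))\ge\eta$, which forces $|U(y)-\ba|\ge\delta$. Lemma~\ref{wells} now gives \eqref{pointwise} on $(-\infty,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: existence and compactness.}
Let $\Psi_n$ be any minimizing sequence. After dropping finitely many terms and translating, we may assume that each $\Psi_n$ satisfies \eqref{pointwise}. Then
\begin{equation}\label{split}
2E(\Psi_n)=\|Z_n\|_{L^2(\RR)}^2+\int_\RR G_n\,dx,
\end{equation}
where
$$
Z_n=\bigl(\Psi_n',\ \sqrt\kappa\,(U_n-S)\bigr),\qquad G_n=W(\Psi_n)-\kappa|U_n-S|^2\ge0 .
$$
In particular $Z_n$ is bounded in $L^2(\RR)$. As $|\Psi_n|=|U_n|$, the sequence $\Psi_n$ is bounded in $H^1(-A,A)$ for every $A$. Pass to a subsequence along which $\Psi_n$ converges locally uniformly to some $\Psi\in H^1_{loc}$ and $Z_n$ converges weakly in $L^2(\RR)$. Define $Z$ and $G$ from $\Psi$ by the same formulas. Then $Z_n\rightharpoonup Z$, and $G_n\to G$ pointwise.

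Because $Z\in L^2(\RR)$, we have $U-\ba\in H^1(0,\infty)$ and $U-\bb\in H^1(-\infty,0)$. An $H^1$ function on a half-line tends to zero at infinity, so $\Psi\in Y$ and $E(\Psi)\ge m$.

Weak convergence gives $\|Z_n\|^2_{L^2}=\|Z\|^2_{L^2}+\|Z_n-Z\|^2_{L^2}+o(1)$, and Fatou's lemma gives $\liminf\int G_n\ge\int G$. Letting $n\to\infty$ in \eqref{split}, we obtain
$$
2m\ \ge\ 2E(\Psi)+\limsup_{n\to\infty}\Bigl(\|\Psi_n'-\Psi'\|_{L^2(\RR)}^2+\kappa\|U_n-U\|_{L^2(\RR)}^2\Bigr).
$$
Hence $E(\Psi)=m$ and both norms tend to zero. Together with the locally uniform convergence, this proves (a) and (b).

\medskip\noindent
\emph{Step 2: the phases.}
Let $\Psi$ be any minimizer. By \eqref{modulus}, $U\in X$ is a minimizer too. Compactly supported variations preserve $Y$, so both maps satisfy the Euler--Lagrange equations. By (W1), these say that $\psi_j$ and $u_j$ are $C^2$ solutions of the same linear equation,
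$$
v''=q_j(x)\,v,\qquad q_j=\partial_jF(u_1^2,u_2^2)\in C(\RR).
$$
Their Wronskian $\psi_j'u_j-\psi_ju_j'$ is therefore constant. It also lies in $L^2(\RR)$, since $u_j=|\psi_j|$ is bounded and $\psi_j',u_j'\in L^2(\RR)$. So it vanishes, and the two solutions are linearly dependent. Since $u_j$ has a positive limit at one end, $u_j\not\equiv0$, and thus $\psi_j=c_ju_j$ for a constant $c_j\in\CC$. Taking moduli gives $|c_j|=1$, which proves (c).
\end{proof}

\section{Symmetry and decay}

Two further properties of minimizers are recorded in \cite[Theorem 2.1]{ABCP}, and they also follow quickly. The reflection argument below is the one used there. We do not consider the explicit decay rates stated there for the cubic system.

\begin{prop}
Assume (W1)--(W4), and let $U\in X$ be a nonnegative minimizer. Then $U$ converges exponentially to its limits at $\pm\infty$. If $W(\psi_1,\psi_2)=W(\psi_2,\psi_1)$, then some minimizer satisfies $u_2(x)=u_1(-x)$ for all $x$.
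\end{prop}

\begin{proof}
Translate $U$ as in Lemma~\ref{key}, and set $h(y)=\int_y^\infty e(U)\,dx$. The first inequality in \eqref{cut} holds for every $y$, and gives $h\le\omega(U)$. Since $U$ is bounded and $W$ vanishes to second order at $\ba$, we have $\omega(U)\le C|U-\ba|^2$. By \eqref{pointwise},
$$
h\le\frac{2C}{\kappa}\,e(U)=-\frac{2C}{\kappa}\,h'\qquad\text{on }[0,\infty),
$$
so $h$ decays exponentially. Integrating \eqref{square} gives $\kappa_r|U(y)-\ba|^2\le2h(y)$ for $y\ge0$. To treat $-\infty$, apply this to $\widetilde U(x)=(u_2(-x),u_1(-x))$, which is a minimizer for the potential $W(\psi_2,\psi_1)$.

If $W$ is symmetric, then $a=b$, and $\widetilde U\in X$ is a minimizer for $W$ itself. Translate $U$ instead so that $u_1(0)=u_2(0)$, that is, $U(0)=\widetilde U(0)$. Joining the left half of either map to the right half of the other gives two symmetric elements of $X$ whose energies add up to $2m$. Both are therefore minimizers.
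\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCP} S. Alama, L. Bronsard, A. Contreras and D. E. Pelinovsky, Domain walls in the coupled Gross--Pitaevskii equations, \emph{Arch. Ration. Mech. Anal.} 215 (2015), 579--610. Theorem numbers refer to arXiv:1309.1222.

\bibitem{ABG} S. Alama, L. Bronsard and C. Gui, Stationary layered solutions in $\RR^2$ for an Allen--Cahn system with multiple well potential, \emph{Calc. Var. Partial Differential Equations} 5 (1997), 359--390.

\bibitem{AM} F. Alessio and P. Montecchiari, Gradient Lagrangian systems and semilinear PDE, \emph{Math. Eng.} 3 (2021).

\bibitem{AF} N. D. Alikakos and G. Fusco, On the connection problem for potentials with several global minima, \emph{Indiana Univ. Math. J.} 57 (2008), 1871--1906.

\bibitem{Mod} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Ration. Mech. Anal.} 98 (1987), 123--142.

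\bibitem{MS} A. Monteil and F. Santambrogio, Metric methods for heteroclinic connections, arXiv:1602.05487.

\bibitem{Rab} P. H. Rabinowitz, Periodic and heteroclinic orbits for a periodic Hamiltonian system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989), 331--346.

\bibitem{Sch} M. Schatzman, Asymmetric heteroclinic double layers, \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 965--1005.

\bibitem{Smy} P. Smyrnelis, Connecting orbits in Hilbert spaces and applications to P.D.E., arXiv:1903.09473.

\bibitem{Sourdis} C. Sourdis, The heteroclinic connection problem for general double-well potentials, arXiv:1311.2856.

\bibitem{Stern} P. Sternberg, Vector-valued local minimizers of nonconvex variational problems, \emph{Rocky Mountain J. Math.} 21 (1991), 799--807.

\bibitem{ZS} A. Zuniga and P. Sternberg, On the heteroclinic connection problem for multi-well gradient systems, arXiv:1604.03645.

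\end{thebibliography}

\end{document}
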